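\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\mean}[1]{\langle #1\rangle_r}
\allowdisplaybreaks

\begin{document}
\title{The error term in Griffiths' conjecture for divisors with at least $n$ components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: Primary 32H30; Secondary 30D35.}

\begin{abstract}
We study the error term in Griffiths' conjectural second main theorem for entire curves in $\PP^n$, with multiplicities counted in full. For $n\ge3$ we construct simple normal crossings divisors for which no error term better than $o(T_f(r))$ is valid, even along a sequence of radii. Given any sublinear function $\varphi$, some Zariski dense curve of order one violates the inequality by $\varphi(T_f(r))$ at every large radius.

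For $n\ge2$ and a general divisor of degree at least $n+2$ with at least $n$ components, not all hyperplanes, the same violation occurs on a set of radii of upper density one. For these divisors we also obtain a violation of size $\sqrt{T_f(r)}$ at every large radius.
\end{abstract}
\maketitle

\section{Introduction}

Griffiths \cite{Gri} asked whether the defect relation for equidimensional maps remains true for entire curves. His question is usually stated as follows (see \cite[Conjecture 14.2]{Voj}).

\begin{conjecture}[Griffiths' Conjecture]\label{conj}
Let $D$ be a normal crossings divisor and $A$ an ample divisor on a smooth complex projective variety $X$. Let $f:\CC\to X$ be a holomorphic map with Zariski dense image. Then
\[
m_f(D,r)+T_{K_X,f}(r)\le S(r)
\]
for all $r$ outside a set of finite Lebesgue measure, where:
\begin{enumerate}
\item $S(r)=o(T_{A,f}(r))$;
\item more precisely, $S(r)=O(\log^+T_{A,f}(r)+\log r)$.
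\end{enumerate}
\end{conjecture}

On $\PP^n$ the inequality reads $m_f(D,r)\le (n+1)T_f(r)+S(r)$. Cartan \cite{Car} proved it with the error term (ii) when $D$ is a union of hyperplanes. For nonlinear divisors, the second main theorems of Ru \cite{Ru} and Ru--Vojta \cite{RV} have the weaker error term $\varepsilon T_f(r)$. So does the inequality for chains of closed subschemes of Wang and Xiao \cite{WX}, which extends work of Huang, Levin and Xiao \cite{HLX} and gives hyperbolicity and GCD estimates for $n+1$ divisors. Recently Guo, Hou and Xie proved the Green--Griffiths--Lang conjecture for surfaces \cite{GHX1}. They went on to prove Conjecture \ref{conj} (i) for all surfaces, even with truncation at level one \cite[Theorem 1.1]{GHX2}. That theorem provides no rate for the term $o(T_{A,f}(r))$.

The closest earlier results in the opposite direction concern truncated counting functions. Noguchi, Winkelmann and Yamanoi \cite[Example 5.36]{NWY} gave an example on a product of elliptic curves that excludes a logarithmic error in the truncated inequality. Guo, Hou and Xie \cite[\S1.1]{GHX2} observed that a bounded error does not suffice in their theorem.

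In this paper we ask whether a rate is possible in the most favorable situation. The variety is $\PP^n$, nothing is truncated, the curve has order one, and the inequality is required only along some sequence of radii. Our main theorem shows that it is not. We call a real function $\varphi$ \emph{sublinear} if $\varphi(t)/t\to0$ as $t\to\infty$.

\begin{theorem}\label{main}
Let $n\ge3$ and $d_1,\dots,d_n\ge16$. There is a simple normal crossings divisor $D=D_1+\dots+D_n$ on $\PP^n$, with $\deg D_i=d_i$, that has the following property. For every sublinear function $\varphi$ there is a holomorphic map $f:\CC\to\PP^n$ with Zariski dense image such that $r/2\le T_f(r)\le r$ and
\begin{equation}\label{violate}
m_f(D,r)\ge (n+1)T_f(r)+\varphi(T_f(r))
\end{equation}
for all sufficiently large $r$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item One may take $\varphi(t)=t/\log\log t$, for instance. No exceptional set of radii, however large, can repair the inequality.
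\item With $d=\deg D$, the first main theorem turns \eqref{violate} into
\[
N_f(D,r)\le(d-n-1)T_f(r)-\varphi(T_f(r))+O(1).
\]
So every truncated form of the inequality fails as well.
\item Proximity functions are bounded below, so the conclusion passes to every divisor containing $D$. In particular it holds for divisors with $n+1$ components.
\end{enumerate}
\end{remark}

The divisors of Theorem \ref{main} have prescribed jets at two points. Our second theorem treats general divisors and includes the plane. Here \emph{general} means that the tuple of defining equations lies in a certain dense Zariski open set.

\begin{theorem}\label{general}
Let $k\ge n\ge2$. Let $d_1,\dots,d_k$ be positive integers, not all equal to $1$, with $d_1+\dots+d_k\ge n+2$. Let $D=D_1+\dots+D_k$, where $D_1,\dots,D_k\subset\PP^n$ are general hypersurfaces of these degrees.
\begin{enumerate}
\item For every sublinear function $\varphi$ there is a Zariski dense entire curve $f$ that satisfies \eqref{violate} on a set of radii of upper density one.
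\item There are a Zariski dense entire curve $f$ and a constant $c>0$ such that, for all sufficiently large $r$,
\[
m_f(D,r)\ge(n+1)T_f(r)+c\sqrt{T_f(r)}.
\]
\end{enumerate}
In both cases $r/2\le T_f(r)\le r$ for all large $r$.
\end{theorem}

The conditions on the degrees are necessary. If $\deg D\le n+1$, the first main theorem gives Griffiths' inequality with bounded error, and if all $d_i=1$, Cartan's theorem applies. Apart from these two cases, Conjecture \ref{conj} (ii) is false for a general divisor on $\PP^n$ with at least $n$ components. For $n=2$, part (i) of Theorem \ref{general} shows that the error term of \cite[Theorem 1.1]{GHX2} is best possible.

Both theorems rest on the existence of entire factors of $1\mp e^z$ that are very close to $1$ in the left half-plane. We write $\xi=\operatorname{Re}z$ and $\xi^+=\max(\xi,0)$.

\begin{definition}\label{regular}
An entire function $x$ is a \emph{regular factor} of $1\mp e^z$ of \emph{density} $\sigma$ if $(1\mp e^z)/x$ is entire and the mean of $\bigl|\log|x|-\sigma\xi^+\bigr|$ on the circle $|z|=r$ is $O(r^{1/3})$. For such $x$ we put
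\[
\delta_x(z)=|x(z)-1|+|e^z|,\qquad
E_x(r)=\int_{\pi/2}^{3\pi/2}\log\frac1{\delta_x(re^{i\theta})}\,\frac{d\theta}{2\pi}.
\]
\end{definition}

\begin{theorem}\label{factors}
Let $u=(u_1,\dots,u_m)$, $m\ge0$, be algebraically independent entire functions of order at most $1/3$.
\begin{enumerate}
\item Let $\psi$ be sublinear. There are regular factors $x_1$ of $1-e^z$ and $x_2$ of $1+e^z$, of densities at most $1/6$, and radii $r_j\ge1$ with $r_{j+1}>jr_j$, such that for $r_j\le r\le r_{j+1}$ we have
\[
E_{x_1}(r)\ge\psi(r)\ \text{ if $j$ is odd},\qquad
E_{x_2}(r)\ge\psi(r)\ \text{ if $j$ is even}.
\]
The functions $x_1,x_2,e^z,u_1,\dots,u_m$ are algebraically independent.
\item There are a regular factor $x_0$ of $1-e^z$, of density $1/2$, and a constant $c>0$ such that $E_{x_0}(r)\ge c\sqrt r$ for all large $r$. The functions $x_0,e^z,u_1,\dots,u_m$ are algebraically independent.
\end{enumerate}
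\end{theorem}

To explain the construction, consider $\Phi(s)=1-s+s^2$. Its roots are roots of unity, and it equals $1$ both at $s=0$ and at $s=1$. For suitable large $M$, the function $\Phi(e^{z/M})$ therefore divides $1\mp e^z$, tends to $1$ exponentially in the left half-plane, and is almost $1$ on any given disc. An infinite product of such functions, with rapidly increasing $M$, behaves like a Liouville number. Each partial product gives a linear lower bound for $E_x(r)$ on a long range of radii. To cover the gaps between these ranges we interlace two products, an idea borrowed from Khintchine's construction of singular vectors \cite{Khi}. We then build curves from these factors that approach one $n$-fold point of $D$ in the left half-plane and another in the right half-plane. The main terms add up to exactly $(n+1)T_f(r)$, and $E_x(r)$ is left over.

We do not settle Conjecture \ref{conj} (i) for $n\ge3$, and our results are compatible with it. The method needs $n$-fold points, so it says nothing about smooth hypersurfaces. We also do not know whether Theorem \ref{main} has an analogue for $n=2$.

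Section \ref{prelim} fixes notation. Theorem \ref{factors} is proved in Section \ref{secfactors}. Section \ref{secmain} gives an example in the plane and then the proof of Theorem \ref{main}. In Section \ref{secgeneral} we prove a refined version of Theorem \ref{general}, in which generality is replaced by an explicit local condition.

\section{Preliminary in Nevanlinna Theory}\label{prelim}

Write $\mean{h}$ for the mean of a function $h$ on the circle $|z|=r$. Note that $\mean{\xi^+}=\mean{(-\xi)^+}=r/\pi$. Let $f=[f_0:\dots:f_n]$ with entire functions $f_i$, and put $\|f\|=\max|f_i|$. If $D=\{F=0\}$ has degree $d$ and does not contain the image of $f$, then
\[
m_f(D,r)=\Bigl\langle\log\frac{\|f\|^d}{|F(f)|}\Bigr\rangle_r,\qquad
T_f(r)=\mean{\log\|f\|}-N_0(r)+O(1),
\]
where $N_0$ is the counting function of the common zeros of the $f_i$. The first main theorem says that $m_f(D,r)+N_f(D,r)=d\,T_f(r)+O(1)$.

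For nonnegative functions $a,b$ on $\CC$ or on a half-plane, we write $a\lesssim b$ if there is a function $\eta\ge0$ with $\mean{\eta}=O(r^{1/3})$ such that $a\le e^\eta b$ almost everywhere on each circle $|z|=r$. We write $a\approx b$ if $a\lesssim b\lesssim a$. These relations are compatible with finite sums and products.

\begin{lemma}\label{sizes}
\begin{enumerate}
\item If $g\not\equiv0$ is entire and $\log^+|g(z)|=O(1+|z|^{1/3})$, then $|g|\approx1$, and the counting function of the zeros of $g$ is $O(r^{1/3})$.
\item There is an absolute constant $c_0$ such that, for $|\omega|=1$, $M>0$ and $r\ge M/2$,
\[
\Bigl\langle\bigl|\log|1-\omega e^{z/M}|-\xi^+/M\bigr|\Bigr\rangle_r\le c_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Jensen's formula. For (ii), put $a=|\xi|/M$. We have
\[
\log|1-\omega e^{z/M}|-\xi^+/M=\log|1-\omega'e^{-a}|
\]
for some $\omega'$ with $|\omega'|=1$, and
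\begin{equation}\label{elementary}
\bigl|\log|1-\omega'e^{-a}|\bigr|\le1+\log^+(1/a).
\end{equation}
Since $a\ge|\cos\theta|/2$ at $z=re^{i\theta}$, the mean of the right side is bounded.
\end{proof}

Let $x$ be a regular factor of $1\mp e^z$ of density $\sigma$, and put $y=(1\mp e^z)/x$. Then Lemma \ref{sizes} gives
\begin{equation}\label{xy}
|x|\approx e^{\sigma\xi^+},\qquad |y|\approx e^{(1-\sigma)\xi^+}.
\end{equation}
In particular $\delta_x\lesssim1$ on the left half-plane, so
\begin{equation}\label{trivial}
E_x(r)\ge-O(r^{1/3}).
\end{equation}

We recall a standard fact. If $g^l+a_1g^{l-1}+\dots+a_l=0$ with meromorphic $g$ and $a_i$, then $T(r,g)\le\sum_iT(r,a_i)+O(1)$. Hence a meromorphic function is transcendental over any field generated by finitely many functions of smaller order. For $1\le l\le n-2$ we fix
\begin{equation}\label{u}
u_l(z)=\prod_{\nu\ge1}\Bigl(1+\frac z{\nu^{\,n+1-l}}\Bigr).
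\end{equation}
These functions have the distinct orders $1/n,\dots,1/3$, so they are algebraically independent. Lemma \ref{sizes} (i) applies to every nonzero polynomial in them.

\section{Proof of Theorem \ref{factors}}\label{secfactors}

\subsection{Some Technical Lemmas}

Let $\Phi(s)=1-s+s^2=(1-e^{\pi i/3}s)(1-e^{-\pi i/3}s)$. Let $N_1,N_2,\dots$ be a sequence with $N_1\ge18$ and $N_{l+1}\ge3N_l$, and put
\begin{equation}\label{product}
x(z)=\prod_{l\ge1}\Phi(e^{z/N_l}),\qquad \sigma=2\sum_{l\ge1}\frac1{N_l}\le\frac16 .
\end{equation}
Since $\Phi(e^\zeta)-1=e^\zeta(e^\zeta-1)$, the product converges to an entire function.

\begin{lemma}\label{isregular}
If all $N_l$ have the form $2\cdot3^a$, then $x$ is a regular factor of $1-e^z$ of density $\sigma$. If all $N_l$ have the form $3^a$, then $x$ is a regular factor of $1+e^z$ of density $\sigma$.
\end{lemma}

\begin{proof}
The zeros of $\Phi(e^{z/N})$ are simple. They are the points $\pi iN\nu/3$ with $\nu\equiv\pm1\pmod6$. For $N=2\cdot3^a$ these are the points $2\pi i\,3^{a-1}\nu$, which are zeros of $1-e^z$. For $N=3^a$ they are the points $\pi i\,3^{a-1}\nu$, which are zeros of $1+e^z$. Because $3\nmid\nu$, different values of $a$ give disjoint sets of zeros. Thus $x$ divides $1-e^z$ in the first case and $1+e^z$ in the second.

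Now write
\[
\log|x|-\sigma\xi^+=\sum_l\Bigl(\log|\Phi(e^{z/N_l})|-\frac{2\xi^+}{N_l}\Bigr).
\]
On $|z|=r$ there are $O(\log r)$ terms with $N_l\le2r$. By Lemma \ref{sizes} (ii), the absolute value of each has mean at most $2c_0$. A term with $N_l>2r$ is $O(r/N_l)$, since $\Phi(e^\zeta)$ has no zero in $|\zeta|\le1/2$ and equals $1$ at $\zeta=0$. These terms add up to $O(1)$.
\end{proof}

\begin{lemma}\label{gain}
If $r\ge1$ and $N_{l+1}\ge re^r$, then
\[
E_x(r)\ge\frac r{\pi N_l}-\log(5N_l).
\]
\end{lemma}

\begin{proof}
Let $|z|=r$ and $\xi\le0$. Write $x=x'x''$, where $x'$ is the product of the first $l$ factors. For $|s|\le1$ we have $|\Phi(s)|\le3$ and $|\Phi(s)-1|\le2|s|$. Hence $|x'|\le3^l\le N_l$, and telescoping gives
\[
|x'-1|\le\sum_{\nu=1}^l2\cdot3^{\nu-1}e^{\xi/N_\nu}\le N_l\,e^{\xi/N_l}.
\]
For $\operatorname{Re}\zeta\le0$ we have $|\Phi(e^\zeta)-1|\le|\zeta|$. Also $\sum_{\nu>l}r/N_\nu\le\frac32e^{-r}\le1$. Therefore
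\[
|x''-1|\le3e^{-r}\le3e^{\xi/N_l}.
\]
It follows that $\delta_x\le|x'-1|+|x'|\,|x''-1|+e^\xi\le5N_l\,e^{\xi/N_l}$. Integrating over the left half of the circle gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{factors}}

\begin{proof}[Proof of part {\rm(i)}]
We choose integers $2=a_1<a_2<\cdots$ and put $M_j=2\cdot3^{a_j}$ for odd $j$ and $M_j=3^{a_j}$ for even $j$. Let $x_1$ and $x_2$ be the products \eqref{product} formed from $M_1,M_3,\dots$ and from $M_2,M_4,\dots$, respectively. By Lemma \ref{isregular} they are regular factors of $1-e^z$ and $1+e^z$, of densities at most $1/6$.

The choices are made in the order $M_1,r_1,M_2,r_2,\dots$. Once $M_j$ is known, sublinearity of $\psi$ lets us choose $r_j\ge1$, with $r_j>(j-1)r_{j-1}$ if $j\ge2$, such that
\begin{equation}\label{rj}
\frac r{\pi M_j}-\log(5M_j)\ge\psi(r)\qquad\text{for all }r\ge r_j.
\end{equation}
We then take $M_{j+1}$ so large that
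\begin{equation}\label{Mj}
M_{j+1}\ge r_je^{r_j},\qquad M_{j+1}\ge(j+2)M_j,
\end{equation}
and, for $j\ge2$, large enough for one further requirement described below.

Suppose that $r_j\le r\le r_{j+1}$. In the product containing $M_j$, the next term is $M_{j+2}$, and $M_{j+2}\ge re^r$ by \eqref{Mj}. Lemma \ref{gain} and \eqref{rj} now give the required lower bound for $E_{x_1}(r)$ or $E_{x_2}(r)$.

It remains to arrange algebraic independence. Fix $j\ge2$ and form the two partial products using only $M_1,\dots,M_j$. Call them $x'$ and $x''$, where $x'$ ends with $M_{j-1}$ and $x''$ ends with $M_j$. Both are polynomials in $s=e^{z/L}$, where $L=2\cdot3^{a_j}$. For $0\le a,b,c\le j$, the polynomial
\[
e^{az}(x'-1)^b(x''-1)^c
\]
vanishes at $s=0$ to the exact order $L(a+b/M_{j-1}+c/M_j)$. These orders are pairwise distinct, because $M_{j-1}\ge j+1$ and $M_j\ge(j+1)M_{j-1}$. The function $s$ has order one, so it is transcendental over $\CC(u)$. The displayed functions are therefore linearly independent over $\CC(u)$. Consequently the monomials of degree at most $j$ in $x',x'',e^z,u_1,\dots,u_m$ are linearly independent over $\CC$.

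Linear independence of finitely many holomorphic functions is preserved under small uniform perturbations on the closed unit disc. On that disc $x_1$ and $x_2$ differ from their partial products by factors $1+O(1/M_{j+1})$, uniformly in all later choices. We take $M_{j+1}$ so large that the monomials of degree at most $j$ in $x_1,x_2,e^z,u_1,\dots,u_m$ remain linearly independent. Doing this for every $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Put $\kappa=z/(2\pi i)$ and
\[
g(z)=-\tan\Bigl(\frac\pi2\sqrt\kappa\Bigr)\tan\Bigl(\frac\pi2\sqrt{\kappa/2}\Bigr),\qquad
x_0(z)=(1+ie^{z/4})(1+e^{z/4})\,g(z).
\]
The function $g$ is even in $\sqrt\kappa$, so it is meromorphic in $z$. Its zeros are simple and lie at $\kappa=0$, $4\nu^2$ and $8\nu^2$ for $\nu\ge1$. All these values are divisible by $4$. Its poles are simple and lie at $\kappa=\nu^2$ and $2\nu^2$ for odd $\nu$. These values are congruent to $1$ and $2$ modulo $4$, respectively. The first two factors of $x_0$ have simple zeros exactly at the integers $\kappa\equiv1,2\pmod4$. Hence $x_0$ is entire and divides $1-e^z$.

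Write $\kappa=\frac r{2\pi}e^{i\beta}$ with $0<\beta<2\pi$, and take the square root with positive imaginary part. Then
\[
g=\frac{(1-q_1)(1-q_2)}{(1+q_1)(1+q_2)},\qquad
q_1=e^{\pi i\sqrt\kappa},\quad q_2=e^{\pi i\sqrt{\kappa/2}},
\]
and $|q_1|,|q_2|\le\exp(-c_1\sqrt r\sin(\beta/2))$ for an absolute constant $c_1>0$. By \eqref{elementary}, the mean of $\bigl|\log|g|\bigr|$ on $|z|=r$ is bounded for $r\ge1$. Lemma \ref{sizes} (ii) now shows that $x_0$ is regular of density $1/2$.

The left half of the circle is $0<\beta<\pi$. On the arc $\pi/4\le\beta\le3\pi/4$ we have $\xi\le-r/\sqrt2$. So $\delta_{x_0}=O(e^{-c_2\sqrt r})$ on this arc, for some $c_2>0$. On the rest of the half-circle we use $\delta_{x_0}\lesssim1$. This gives $E_{x_0}(r)\ge\frac14c_2\sqrt r-O(r^{1/3})$.

Finally, $g$ has bounded proximity function at infinity, and the counting function of its poles is comparable to $\sqrt r$. So $g$ has order $1/2$. Comparing orders, we see that $u_1,\dots,u_m,g,e^{z/4}$ are algebraically independent. They generate a finite extension of $\CC(u,x_0,e^z)$, which proves the last assertion.
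\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We begin with the simplest configuration, three curves in the plane, where the role of $E_x$ can be seen directly.

\begin{example}
In $\PP^2$ let $D_1=\{Z=0\}$, $D_2=\{XY=Z^2\}$ and $D_3=\{2X+Y=3Z\}$. Their sum $D$ has simple normal crossings. Let $x$ be a regular factor of $1-e^z$ that is transcendental over $\CC(e^z)$. Put $y=(1-e^z)/x$ and $f=[x:y:1]$. This Zariski dense curve omits $D_1$ and $D_2$, so
\[
m_f(D_1+D_2,r)=3T_f(r)+O(1).
\]
On the left half-plane $|x-1|+|y-1|\lesssim\delta_x$. Thus $f$ is close there to the point $[1:1:1]\in D_2\cap D_3$, and
\[
m_f(D,r)\ge3T_f(r)+E_x(r)-O(r^{1/3}).
\]
The excess is a height of GCD type, namely the proximity of $f$ to a single point.
\end{example}

In dimension at least three there is room to use two factors at once.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The divisor.} Use coordinates $[X:Y:V:W:U_1:\dots:U_{n-3}]$. Let $p=[1:0:\dots:0]$ and $q=[0:1:0:\dots:0]$, with homogeneous ideals $I_p$ and $I_q$. Put
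\begin{align*}
G_1&=X^2(XY-VW)+2V^2W^2,& G_2&=V-W,& G_3&=W,& G_{3+l}&=U_l,\\
H_1&=XY+VW,& H_2&=V,& H_3&=W,& H_{3+l}&=U_l.
\end{align*}
Let $D_i=\{F_i=0\}$, where
\[
F_i=X^{d_i-\deg G_i}G_i+Y^{d_i-\deg H_i}H_i+R_i
\]
and $R_i$ is a general form of degree $d_i$ in $I_p^8\cap I_q^8$. The space of such forms contains $V^{d_i}$, $W^{d_i}$, $U_l^{d_i}$ and $X^8Y^{d_i-8}$, so its only base points are $p$ and $q$. By Bertini's theorem $D=\sum D_i$ has simple normal crossings away from $p$ and $q$. The tangent hyperplanes of the $D_i$ at $p$ are given by $Y,V-W,W,U_l$, and those at $q$ by $X,V,W,U_l$. Hence $D$ has simple normal crossings everywhere.

For a point of $\PP^n$, let $\|\cdot\|$ be the largest absolute value of its coordinates. Let $\rho_p\|\cdot\|$ be the largest absolute value of the coordinates other than $X$, and define $\rho_q$ in the same way with $Y$. We have $F_i\equiv X^{d_i-\deg G_i}G_i$ modulo $I_p^8$ and $F_i\equiv Y^{d_i-\deg H_i}H_i$ modulo $I_q^8$. Therefore, on all of $\PP^n$ and for some constant $C$,
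\begin{equation}\label{local}
\frac{|F_i|}{\|\cdot\|^{d_i}}\le C\Bigl(\frac{|G_i|}{\|\cdot\|^{\deg G_i}}+\rho_p^8\Bigr),\qquad
\frac{|F_i|}{\|\cdot\|^{d_i}}\le C\Bigl(\frac{|H_i|}{\|\cdot\|^{\deg H_i}}+\rho_q^8\Bigr).
\end{equation}

\emph{The curve.} Apply Theorem \ref{factors} (i) to the functions $u_1,\dots,u_{n-3}$ of \eqref{u} and to the sublinear function
\begin{equation}\label{psi}
\psi(r)=\sqrt r+\sup_{r/2\le t\le r}|\varphi(t)|,
\end{equation}
which is finite for large $r$. Let $\sigma_1,\sigma_2\le1/6$ be the densities of $x_1,x_2$, and define $y_1,y_2$ by $x_1y_1=1-e^z$ and $x_2y_2=1+e^z$. Set
\[
f=[\,e^{-z/2}x_1:e^{z/2}y_1:x_2:y_2:u_1:\dots:u_{n-3}\,].
\]
Along $f$ we have $XY=1-e^z$ and $VW=1+e^z$. Hence
\begin{equation}\label{values}
H_1(f)=2,\qquad G_1(f)=2\bigl((1+e^z)^2-x_1^2\bigr),\qquad G_2(f)=\frac{x_2^2-1-e^z}{x_2}.
\end{equation}
The first identity shows that the coordinates of $f$ have no common zero.

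The field generated by the ratios of these coordinates contains
\[
\frac{1-e^z}{1+e^z},\qquad\frac{x_2^2}{1+e^z},\qquad\frac{e^{-z}x_1^2}{x_2^2},\qquad\frac{u_l}{x_2}.
\]
So $e^z,x_2,x_1,u_1,\dots,u_{n-3}$ are algebraic over it. These $n$ functions are algebraically independent, and therefore $f$ has Zariski dense image.

\emph{The left half-plane.} For $\xi<0$, \eqref{xy} gives
\[
|X|\approx e^{|\xi|/2},\qquad|Y|\approx e^{-|\xi|/2},\qquad|V|\approx|W|\approx|U_l|\approx1.
\]
Thus $\|f\|\approx e^{|\xi|/2}$ and $\rho_p^8\lesssim e^{-4|\xi|}$. By \eqref{values} we have $|G_1(f)|\lesssim\delta_{x_1}$ and $|G_2(f)|\lesssim\delta_{x_2}$. Since $\delta_{x_i}\ge e^{-|\xi|}$, the term $\rho_p^8$ in \eqref{local} is absorbed, and we get
\[
\frac{|F_1(f)|}{\|f\|^{d_1}}\lesssim e^{-2|\xi|}\delta_{x_1},\qquad
\frac{|F_2(f)|}{\|f\|^{d_2}}\lesssim e^{-|\xi|/2}\delta_{x_2},\qquad
\frac{|F_i(f)|}{\|f\|^{d_i}}\lesssim e^{-|\xi|/2}\quad(i\ge3).
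\]
With $F=F_1\cdots F_n$ and $d=\deg F$, it follows that
\begin{equation}\label{left}
\frac{|F(f)|}{\|f\|^d}\lesssim e^{-(n+3)|\xi|/2}\,\delta_{x_1}\delta_{x_2}\qquad(\xi<0).
\end{equation}

\emph{The right half-plane.} Put $b=\frac32-\sigma_1$, so that $\frac43\le b\le\frac32$. For $\xi>0$ we have
\[
|X|\lesssim1,\qquad|Y|\approx e^{b\xi},\qquad|V|\approx e^{\sigma_2\xi},\qquad|W|\approx e^{(1-\sigma_2)\xi},\qquad|U_l|\approx1.
\]
Thus $\|f\|\approx e^{b\xi}$ and $\rho_q^8\lesssim e^{-8(b-1)\xi}\le e^{-2b\xi}$. The second inequality of \eqref{local} now bounds $|F_i(f)|/\|f\|^{d_i}$, in the sense of $\lesssim$, by
\[
e^{-2b\xi},\qquad e^{-(b-\sigma_2)\xi},\qquad e^{-(b-1+\sigma_2)\xi},\qquad e^{-b\xi}
\]
for $i=1$, $i=2$, $i=3$ and $i\ge4$, respectively. Multiplying these bounds gives
\begin{equation}\label{right}
\frac{|F(f)|}{\|f\|^d}\lesssim e^{-((n+1)b-1)\xi}\qquad(\xi>0).
\end{equation}

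\emph{Conclusion.} The estimates for $\|f\|$ give
\[
T_f(r)=\Bigl(b+\frac12\Bigr)\frac r\pi+O(r^{1/3}).
\]
In particular $r/2\le T_f(r)\le r$ for large $r$. Since $\frac{n+3}2+(n+1)b-1=(n+1)(b+\frac12)$, integrating \eqref{left} and \eqref{right} yields
\[
m_f(D,r)\ge(n+1)T_f(r)+E_{x_1}(r)+E_{x_2}(r)-O(r^{1/3}).
\]
Every large $r$ lies in some interval $[r_j,r_{j+1}]$. There one of $E_{x_1}(r),E_{x_2}(r)$ is at least $\psi(r)$, and the other satisfies \eqref{trivial}. By \eqref{psi}, we obtain \eqref{violate} for all large $r$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{secgeneral}

We first formulate a refined version of Theorem \ref{general}. A \emph{corner} of a hypersurface $D\subset\PP^n$ is a point at which $D$ consists of $n$ smooth branches with independent tangent hyperplanes.

Let $p\ne q$ be corners, and choose a branch $B_p$ at $p$ and a branch $B_q$ at $q$. Suppose that both branches are transverse to the line $pq$. Then there are coordinates $[X:Y:U]$, with $U=(U_1,\dots,U_{n-1})$, in which
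\[
p=[1:0:0],\qquad q=[0:1:0],\qquad T_pB_p=\{Y=0\},\qquad T_qB_q=\{X=0\}.
\]
Near $p$ the branch $B_p$ is a graph
\[
Y/X=P_2(U/X)+P_3(U/X)+O(\|U/X\|^4),
\]
where $P_2$ and $P_3$ are forms of degrees $2$ and $3$.

\begin{definition}
The pair $(p,q)$ is \emph{admissible} if $B_p$ and $B_q$ can be chosen as above with $P_2\ne0$ and $P_3\ne0$.
\end{definition}

\begin{theorem}\label{refined}
Let $n\ge2$, and let $D\subset\PP^n$ be a hypersurface with an admissible pair of corners. Then conclusions {\rm(i)} and {\rm(ii)} of Theorem \ref{general} hold for $D$, with $r/2\le T_f(r)\le r$ for all large $r$.
\end{theorem}

\begin{proof}
Let $F$ be an equation of $D$, let $d=\deg F$, and define $\rho_p,\rho_q$ as in Section \ref{secmain}. Put $G=X^2Y-XP_2(U)-P_3(U)$. For some constant $C$ we have, on all of $\PP^n$,
\begin{equation}\label{corners}
\frac{|F|}{\|\cdot\|^d}\le C\rho_p^{\,n-1}\Bigl(\frac{|G|}{\|\cdot\|^3}+\rho_p^4\Bigr),\qquad
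\frac{|F|}{\|\cdot\|^d}\le C\rho_q^{\,n-1}\Bigl(\frac{|X|}{\|\cdot\|}+\rho_q^2\Bigr).
\end{equation}
Indeed, near $p$ the form $F$ is a unit times the product of the local equations of the branches. The equation of $B_p$ is $G/X^3+O(\rho_p^4)$, and each of the other $n-1$ equations is $O(\rho_p)$. Outside a neighborhood of $p$, the right side of the first inequality is bounded below. The second inequality is proved in the same way.

Let $w=(1,u_1,\dots,u_{n-2})$, with $u_l$ as in \eqref{u}, and put $\alpha=P_2(w)$ and $\gamma=P_3(w)$. By admissibility these are nonzero polynomials in the $u_l$. So $|\alpha|\approx|\gamma|\approx\|w\|\approx1$.

Let $x$ be a regular factor of $1-e^z$ of density $\sigma\in[0,\frac12]$ such that $x,e^z,u_1,\dots,u_{n-2}$ are algebraically independent. Put $y=(1-e^z)/x$ and
\[
f=[X:Y:U]=[\,\gamma^2e^{-z}x:\alpha^3e^zy:-\alpha\gamma w\,].
\]
Along $f$ we have
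\[
XY=\alpha^3\gamma^2(1-e^z),\qquad P_2(U)=\alpha^3\gamma^2,\qquad P_3(U)=-\alpha^3\gamma^4,
\]
and therefore
\begin{equation}\label{Gvalue}
G(f)=X\bigl(XY-P_2(U)\bigr)-P_3(U)=\alpha^3\gamma^4(1-x).
\end{equation}
The field generated by the ratios of the coordinates of $f$ contains $U_{l+1}/U_1=u_l$ and $XY/P_2(U)=1-e^z$. Since it contains $X/U_1$, it also contains $x$. So $f$ has Zariski dense image.

For $\xi<0$, \eqref{xy} gives $\|f\|\approx e^{|\xi|}$ and $\rho_p\lesssim e^{-|\xi|}$. By \eqref{corners} and \eqref{Gvalue},
\[
\frac{|F(f)|}{\|f\|^d}\lesssim e^{-(n-1)|\xi|}\bigl(e^{-3|\xi|}|x-1|+e^{-4|\xi|}\bigr)=e^{-(n+2)|\xi|}\,\delta_x.
\]
For $\xi>0$, put $b=2-\sigma$. Then $|X|\approx e^{(1-b)\xi}$, $\|f\|\approx e^{b\xi}$ and $\rho_q\lesssim e^{-b\xi}$. Hence
\[
\frac{|F(f)|}{\|f\|^d}\lesssim e^{-(n-1)b\xi}\bigl(e^{-(2b-1)\xi}+e^{-2b\xi}\bigr)\lesssim e^{-((n+1)b-1)\xi}.
\]
The common zeros of the coordinates of $f$ are zeros of $U_1=-\alpha\gamma$, so $N_0(r)=O(r^{1/3})$ by Lemma \ref{sizes} (i). Therefore
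\[
T_f(r)=(1+b)\frac r\pi+O(r^{1/3}),
\]
which lies between $r/2$ and $r$ for large $r$. Since $(n+2)+(n+1)b-1=(n+1)(1+b)$, integration gives
\[
m_f(D,r)\ge(n+1)T_f(r)+E_x(r)-O(r^{1/3}).
\]

For (i), take $x=x_1$ from Theorem \ref{factors} (i), with $\psi$ as in \eqref{psi}. Then \eqref{violate} holds on $[r_j,r_{j+1}]$ for all large odd $j$. The union of these intervals has upper density one, because $r_{j+1}>jr_j$. For (ii), take $x=x_0$ from Theorem \ref{factors} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Consider the set of tuples $(F_1,\dots,F_k)$ of forms of the given degrees for which $\{F_1\cdots F_k=0\}$ has an admissible pair, each of whose corners is cut out by $n$ different $F_i$. This set is constructible, since it is the projection of a set defined by algebraic conditions on the forms and on the two points. It is also open in the Euclidean topology. Indeed, such corners persist under small perturbations, and admissibility is an open condition on their jets. If the set is nonempty, it therefore contains a dense Zariski open set. By Theorem \ref{refined}, it suffices to exhibit one tuple in it. This tuple need not have normal crossings away from $p$ and $q$.

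Order the degrees so that $d_1\ge d_2\ge\cdots$. Take $p=[1:0:0]$ and $q=[0:1:0]$, and put
\[
Q=XY+YU_1-U_1^2,\qquad Q'=Q+Y^2.
\]
Near $p$, both quadrics are graphs with $P_2=U_1^2$ and $P_3=-U_1^3$. Also $Q'(q)\ne0$. In the list below, each form is to be multiplied by a power of $X+Y$ so as to have the required degree, and each unlisted form is a power of $X+Y$. Note that $X+Y$ vanishes at neither $p$ nor $q$.
\begin{itemize}
\item If $k\ge n+1$, take $F_1=Q'$, $F_{i+1}=U_i$ for $1\le i\le n-1$, and $F_{n+1}=X$.
\item If $k=n$ and $d_1\ge3$, take $F_1=XQ'$ and $F_{i+1}=U_i$ for $1\le i\le n-1$.
\item If $k=n$ and $d_1=2$, then $d_2=2$ because $\sum d_i\ge n+2$. Take $F_1=Q$, $F_2=X(Y+U_1)$, and $F_{i+1}=U_i$ for $2\le i\le n-1$.
\end{itemize}
In the first two cases the tangent hyperplanes are given by $Y,U_1,\dots,U_{n-1}$ at $p$ and by $X,U_1,\dots,U_{n-1}$ at $q$. In the third case they are given by $Y,Y+U_1,U_2,\dots,U_{n-1}$ at $p$ and by $X+U_1,X,U_2,\dots,U_{n-1}$ at $q$. In each case $p$ and $q$ are corners. Taking $B_p$ on the quadric $Q$ or $Q'$ and $B_q=\{X=0\}$ shows that the pair is admissible.
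\end{proof}

\begin{thebibliography}{GHX2}

\bibitem[Car]{Car} H. Cartan, \emph{Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) \textbf{7} (1933), 5--31.

\bibitem[Gri]{Gri} P. Griffiths, \emph{Holomorphic mappings: survey of some results and discussion of open problems}, Bull. Amer. Math. Soc. \textbf{78} (1972), 374--382.

\bibitem[GHX1]{GHX1} B. Guo, L. Hou and S.-Y. Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem[GHX2]{GHX2} B. Guo, L. Hou and S.-Y. Xie, \emph{A sharp second main theorem for entire curves on surfaces}, arXiv:2612.40979.

\bibitem[HLX]{HLX} K. Huang, A. Levin and Z. Xiao, \emph{A new Diophantine approximation inequality on surfaces and its applications}, preprint, 2024.

\bibitem[Khi]{Khi} A. Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo \textbf{50} (1926), 170--195.

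\bibitem[NWY]{NWY} J. Noguchi, J. Winkelmann and K. Yamanoi, \emph{The second main theorem for holomorphic curves into semi-Abelian varieties}, Acta Math. \textbf{188} (2002), 129--161.

\bibitem[Ru]{Ru} M. Ru, \emph{A defect relation for holomorphic curves intersecting hypersurfaces}, Amer. J. Math. \textbf{126} (2004), 215--226.

\bibitem[RV]{RV} M. Ru and P. Vojta, \emph{A birational Nevanlinna constant and its consequences}, Amer. J. Math. \textbf{142} (2020), 957--991.

\bibitem[Voj]{Voj} P. Vojta, \emph{Diophantine approximation and Nevanlinna theory}, in: Arithmetic Geometry, Lecture Notes in Math. \textbf{2009}, Springer, 2011, 111--224.

\bibitem[WX]{WX} J. T.-Y. Wang and Z. Xiao, \emph{Hyperbolicity and GCD for $n+1$ divisors with non-empty intersection}, arXiv preprint, 2025.

\end{thebibliography}
\end{document}
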